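\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem*{result}{Result}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\MM}{\mathscr{M}}

\begin{document}
\title{Meromorphic approximation on long $\C^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Boudreaux and Shafikov that a long $\C^2$ exhausted by meromorphically Runge pairs is an $\MM$-manifold. Global meromorphic functions are obtained from a uniformly convergent telescoping series, and no analysis of indeterminacy points is needed. Apart from elementary function theory, the proof uses only the solvability of the second Cousin problem in Euclidean space, and it is valid in every dimension.
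\end{abstract}
\maketitle

\section{Introduction}
An increasing union of Stein manifolds can be very far from Stein, even when each member of the union is a copy of $\C^n$. Such a union is called a \textit{long $\C^n$}. Wold~\cite{Wo10} showed that a long $\C^2$ is biholomorphic to $\C^2$ if consecutive members of the union form Runge pairs, and that in general it need not be holomorphically convex. Boc Thaler and Forstneri\v c~\cite{BTFo16} then found, for each $n\ge2$, a long $\C^n$ on which all holomorphic functions are constant. They remarked, without giving details, that their examples do carry nontrivial meromorphic functions. Boudreaux and Shafikov~\cite{BoSh26} introduced a meromorphic counterpart of Stein manifolds, the \textit{$\MM$-manifolds}, and proved that a long $\C^2$ belongs to this class whenever consecutive members of the union form meromorphically Runge pairs~\cite[Theorem~18]{BoSh26}. Their theorem applies to the example of~\cite{BTFo16}.

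The aim of this note is to give a simpler proof of that theorem. The difficulty is to pass to the limit in a sequence of meromorphic functions whose poles move at each step. In~\cite{BoSh26} the numerator and the denominator are approximated separately, and the quotients are made to converge in the spherical metric away from a countable set. This requires keeping the zero and pole divisors transverse, counting and following the indeterminacy points with the help of Hurwitz's theorem, and extending the limit by a theorem of Chirka. A separate argument, based on the Oka--Weil theorem, shows that hulls do not grow along the exhaustion.

We keep the idea of approximating numerator and denominator, but take the limit of the \textit{pair} rather than of the quotient. Each step multiplies the pair, up to a small error, by a holomorphic function, which can be scaled to have modulus at least one on the set under consideration. Dividing by these factors therefore never increases an error, and the pairs converge uniformly, at indeterminacy points as well as elsewhere. Meromorphic convexity then follows by viewing a point of the hull as a character of the algebra of entire functions. The tools are classical: the telescoping series is that of the Mittag-Leffler theorem, convergence of meromorphic maps through homogeneous representatives appears in Fujimoto~\cite{Fu74}, and the use of characters is standard in the theory of hulls, see~\cite{St07}. What is new here is the normalization of the factors and the resulting proof.

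Section~\ref{s.def} contains the definitions and the classical result on which the proof rests. The theorem is stated and proved, for all $n$, in Section~\ref{s.long}. In the last section we extend it to a wider class of unions of Stein manifolds. No result of~\cite{BoSh26} is used.

All manifolds below are connected and second countable, and all compact sets are nonempty.

\section{Meromorphic Hulls and Runge Pairs}\label{s.def}

For a complex manifold $X$ we write $\OO(X)$ and $\MM(X)$ for the holomorphic and the meromorphic functions on $X$. If $K\subset X$ is compact, then $\MM(X)\cap\OO(K)$ is the algebra of meromorphic functions on $X$ that are holomorphic near $K$, and $\|\cdot\|_K$ is the supremum norm on $K$. The next three definitions are those of~\cite{BoSh26}.

\begin{definition}
The \textit{meromorphically convex hull} of a compact set $K\subset X$ is
\[
\widehat K_X=\{p\in X: |f(p)|\le\|f\|_K\text{ for all }f\in\MM(X)\cap\OO(K\cup\{p\})\}.
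\]
\end{definition}

The hull is closed, since a function that excludes a point from $\widehat K_X$ also excludes all nearby points.

\begin{definition}\label{d.M}
An $n$-dimensional complex manifold $X$ is an \textit{$\MM$-manifold} if
\begin{enumerate}
\item[(a)] the hull $\widehat K_X$ of each compact set $K\subset X$ is compact;
\item[(b)] any two distinct points $p,p'\in X$ are separated by a member of $\MM(X)\cap\OO(\{p,p'\})$;
\item[(c)] near each point of $X$ there is a holomorphic coordinate system consisting of $n$ members of $\MM(X)$.
\end{enumerate}
\end{definition}

\begin{definition}\label{d.R}
Let $Y$ be a domain in a complex manifold $Y'$. The pair $(Y,Y')$ is \textit{meromorphically Runge} if, for every compact $K\subset Y$, each $f\in\MM(Y)\cap\OO(K)$ is a uniform limit on $K$ of members of $\MM(Y')\cap\OO(K)$.
\end{definition}

\noindent\textbf{Remark.} In~\cite{BoSh26} this notion is defined for Stein manifolds, and the approximants are not explicitly required to be holomorphic near $K$. The requirement costs nothing: approximate on a compact neighborhood of $K$, and recall that a bounded meromorphic function is holomorphic.

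\smallskip

We will use the following classical fact.

\begin{result}[Cousin]
Let $Y$ be biholomorphic to $\C^n$, and let $K\subset Y$ be compact. Every $f\in\MM(Y)\cap\OO(K)$ can be written as $f=u/v$, where $u,v\in\OO(Y)$ and $v$ has no zeros on $K$.
\end{result}
\begin{proof}
The second Cousin problem is solvable on $\C^n$, see~\cite[\S5.5]{Ho90}. Take $v\in\OO(Y)$ whose divisor is the pole divisor of $f$, and put $u=vf$.
\end{proof}

\section{Long $\C^n$ That Are $\MM$-Manifolds}\label{s.long}

\begin{definition}
A complex manifold $X$ is a \textit{long $\C^n$} if it is the union of open sets $X_0\subset X_1\subset\cdots$, each biholomorphic to $\C^n$.
\end{definition}

We fix such biholomorphisms, so that it makes sense to speak of coordinates and balls in $X_j$. For $n=2$, the first assertion below is the theorem of Boudreaux and Shafikov.

\begin{thm}\label{t.main}
Let $X=\bigcup_{j\ge0}X_j$ be a long $\C^n$ in which every pair $(X_j,X_{j+1})$ is meromorphically Runge. Then $X$ is an $\MM$-manifold. Moreover, $\widehat K_X=\widehat K_{X_j}$ for every $j$ and every compact set $K\subset X_j$.
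\end{thm}

Before turning to the proof we record the application made in~\cite{BoSh26}, with a direct verification of the hypothesis.

\begin{cor}\label{c.ex}
For each $n\ge2$ there is a long $\C^n$ which is an $\MM$-manifold and on which every holomorphic function is constant.
\end{cor}
\begin{proof}
Put $W=\C^*\times\C^{n-1}$. In~\cite[Theorem~1.1 and Section~3]{BTFo16} a long $\C^n$ without nonconstant holomorphic functions is constructed such that, in the coordinates of $X_{j+1}$, each $X_j$ has the form $\alpha(\Omega)$. Here $\Omega\subset W$ is a Runge domain in $\C^n$ and $\alpha$ is an automorphism of $W$. Since $\OO(W)$ is dense in $\OO(\Omega)$, it is dense in $\OO(X_j)$. By Laurent expansion, rational functions without poles in $W$ are then dense in $\OO(X_j)$. Given a compact $K\subset X_j$ and $f\in\MM(X_j)\cap\OO(K)$, write $f=u/v$ as in Cousin's result and approximate $u$ and $v$ on $K$ by such functions. This shows that $(X_j,X_{j+1})$ is meromorphically Runge, and Theorem~\ref{t.main} applies.
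\end{proof}

The theorem will be deduced from an approximation statement.

\begin{prop}\label{p.runge}
Under the hypotheses of Theorem~\ref{t.main}, each pair $(X_j,X)$ is meromorphically Runge.
\end{prop}

\begin{proof}
After discarding finitely many members of the sequence, it suffices to treat $(X_0,X)$. Let $K\subset X_0$ be compact and $f\in\MM(X_0)\cap\OO(K)$. Write $f=u/v$ as in Cousin's result, and fix $\varepsilon$ with $0<\varepsilon<\min_K|v|$. Choose open balls $B_k\Subset X_k$ with
\[
K\subset B_0\subset B_1\subset\cdots\qquad\text{and}\qquad\bigcup_kB_k=X;
\]
for $k\ge1$, take $B_k$ large enough to contain $\overline B_{k-1}$ and the balls of radius $k$ about the origin in $X_0,\dots,X_{k-1}$. We give $\C^2$ the maximum norm.

Starting from $F_0=(u,v)$, we choose inductively $F_{k+1}\in\OO(X_{k+1})^2$ and $q_k\in\OO(X_{k+1})$ such that
\begin{equation}\label{e.step}
\left|\frac{F_{k+1}}{q_k}-F_k\right|\le\frac{\varepsilon}{2^{k+1}}\qquad\text{and}\qquad|q_k|\ge1\qquad\text{on }B_k.
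\end{equation}
To do so, approximate the two components of $F_k$ on $\overline B_k$ by members of $\MM(X_{k+1})\cap\OO(\overline B_k)$. By Cousin's result the two approximants can be put over a common denominator $q_k$ without zeros on $\overline B_k$; let $F_{k+1}$ be the pair of numerators. This gives the first inequality. Multiplying $F_{k+1}$ and $q_k$ by the same large constant gives the second.

Fix $j$. For $k\ge j$, it follows from~\eqref{e.step} that on $B_j$
\[
\left|\frac{F_{k+1}}{q_j\cdots q_k}-\frac{F_k}{q_j\cdots q_{k-1}}\right|
=\frac{1}{|q_j\cdots q_{k-1}|}\left|\frac{F_{k+1}}{q_k}-F_k\right|\le\frac{\varepsilon}{2^{k+1}},
\]
where an empty product equals $1$. Hence the limit
\[
(U_j,V_j)=\lim_{k\to\infty}\frac{F_k}{q_j\cdots q_{k-1}}
\]
exists uniformly on $B_j$ and is holomorphic there. By construction,
\begin{equation}\label{e.glue}
|(U_0,V_0)-(u,v)|\le\varepsilon\ \text{ on }B_0,\qquad
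(U_{j+1},V_{j+1})=q_j\,(U_j,V_j)\ \text{ on }B_j.
\end{equation}
Thus $V_0$, and with it every $V_j$, has no zeros on $K$. As $B_j$ is connected, $U_j/V_j$ is a meromorphic function on $B_j$. By~\eqref{e.glue} these quotients agree, so they define a function $g\in\MM(X)\cap\OO(K)$. On $K$ we have $g=U_0/V_0$, which tends uniformly to $u/v=f$ as $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
We begin with conditions (b) and (c) of Definition~\ref{d.M}. Any two points of $X$ lie in a ball in some $X_j$. By Proposition~\ref{p.runge}, the coordinates of $X_j$ can be approximated on the closed ball by members of $\MM(X)$ holomorphic near it. Sufficiently close approximants separate the two points and, by the Cauchy estimates, have nonzero Jacobian at them. This proves (b) and (c).

For (a), let $K\subset X$ be compact. It lies in some $X_j$, which we may take to be $X_0$. Let $p\in\widehat K_X$, choose $k$ with $p\in X_k$, and consider the algebra
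\[
A=\MM(X_k)\cap\OO(K\cup\{p\}).
\]
By Proposition~\ref{p.runge}, each $g\in A$ is a uniform limit on $K\cup\{p\}$ of members of $\MM(X)\cap\OO(K\cup\{p\})$. Therefore
\begin{equation}\label{e.bound}
|g(p)|\le\|g\|_K\qquad\text{for all }g\in A.
\end{equation}
So evaluation at $p$ extends to a unital algebra homomorphism $\chi\colon\overline A\to\C$ of norm one, where $\overline A$ is the closure of $A|_K$ in $\mathcal C(K)$.

The algebra $\overline A$ contains the restriction to $K$ of every $h\in\OO(X_0)$. Indeed, Proposition~\ref{p.runge} approximates $h$ on $K$ by members of $\MM(X)\cap\OO(K)$. On $X_k$, write such a member as $u/v$ by Cousin's result. Then $u/(v+c)$ belongs to $A$ for all small constants $c\ne0$, and it tends to $u/v$ uniformly on $K$ as $c\to0$.

Let $z_1,\dots,z_n$ be the coordinates of $X_0$, and let $b\in X_0$ be the point with $z_i(b)=\chi(z_i)$ for all $i$. Then $\chi(h)=h(b)$ for every polynomial $h$ in the $z_i$ and hence, by Taylor expansion, for every $h\in\OO(X_0)$. In particular,
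\[
h(p)=\chi(h)=h(b)\qquad\text{for all }h\in\OO(X_k)\subset A.
\]
Since $\OO(X_k)$ separates points, $p=b$. Thus the closed set $\widehat K_X$ lies in the compact polydisc
\[
\{x\in X_0:|z_i(x)|\le\|z_i\|_K,\ i=1,\dots,n\},
\]
which proves (a).

Finally, now that $\widehat K_X\subset X_0$, we may take $k=0$ in~\eqref{e.bound}, and this says that $\widehat K_X\subset\widehat K_{X_0}$. The opposite inclusion holds because members of $\MM(X)$ restrict to members of $\MM(X_0)$.
\end{proof}

\noindent\textbf{Remark.} By~\eqref{e.glue}, the $q_j$ are transition functions of a holomorphic line bundle on $X$, and $g$ is the quotient of its sections $(U_j)$ and $(V_j)$. On the manifold of Corollary~\ref{c.ex} this bundle is nontrivial whenever $g$ is nonconstant, for otherwise $g$ would be a quotient of global holomorphic functions. So the factors $q_j$ cannot be dispensed with.

\section{Further results}

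The proof makes little use of the Euclidean structure of the sets $X_j$, and it gives the following extension.

\begin{thm}
Let a complex manifold $X$ be the union of Stein domains $X_0\subset X_1\subset\cdots$ with $H^2(X_j,\mathbb Z)=0$, and suppose that every pair $(X_j,X_{j+1})$ is meromorphically Runge. Then the conclusions of Theorem~\ref{t.main} and Proposition~\ref{p.runge} hold.
\end{thm}

\begin{proof}
The second Cousin problem is solvable on a Stein manifold $Y$ with $H^2(Y,\mathbb Z)=0$, see~\cite[\S5.5]{Ho90}, so Cousin's result holds on each $X_j$. In the proof of Proposition~\ref{p.runge} the $B_k$ need only be connected, open and relatively compact in $X_k$. They are chosen as before, with exhaustions of the $X_j$ by compact sets in place of balls. Conditions (b) and (c) follow by approximation, since $\OO(X_j)$ separates points and provides local coordinates.

For (a), the homomorphism $\chi$ is constructed as before, and only the choice of $b$ changes. The Stein manifold $X_0$ embeds as a closed submanifold of some $\C^N$. By Cartan's theorems, each member of $\OO(X_0)$ extends to an entire function, and $X_0$ is the common zero set of the entire functions vanishing on it; see~\cite[Chapters~V and~VII]{Ho90} for these three facts. Define $b\in\C^N$ by $z_i(b)=\chi(z_i)$, $i=1,\dots,N$. Taylor expansion gives $\chi(H|_K)=H(b)$ for every entire function $H$. Taking $H$ to vanish on $X_0$ shows that $b\in X_0$, and so $\chi(h)=h(b)$ for all $h\in\OO(X_0)$. As before $p=b$, and $\widehat K_X$ lies in the intersection of $X_0$ with a closed polydisc in $\C^N$, which is compact. The equality of hulls again follows from~\eqref{e.bound}.
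\end{proof}

\end{document}
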